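# A sharp criterion for non-Abelian surface ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a gauge field on loop space can have a Wilson surface that is both non-Abelian and reparametrization invariant. We let the tangents of the loops range over an open cone. If the cone lies in a half-space, we construct an invariant Wilson surface whose holonomy is the whole identity component of a loop group. If it does not, we prove without assuming locality that every invariant unitary Wilson surface with bounded generators comes from an Abelian two-form, up to a flat factor. On the space of all smooth loops this holds for every regular Lie group with complete Lie algebra.

## 1 Introduction

Two-form gauge fields have long been regarded as one-forms on loop space [1]. Teitelboim showed that the Wilson surface of a local two-form is independent of the slicing only if the gauge group is Abelian [2]. The usual remedy is to add a spacetime one-form subject to a flatness constraint [3], [4].

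Gustavsson proposed instead to give each point of the loop its own copy of the Lie algebra [5]. Bak and Gustavsson have recently given a version of this built from a spacetime one-form [6]. Both papers state that the resulting Wilson surface is reparametrization invariant. In the opposite direction, Alvarez, Ferreira and Sánchez-Guillén showed that an invariant connection on the space of all based loops has Abelian holonomy [7]. Their structure group is finite-dimensional, which excludes the loop groups of [5], [6], and their loops may degenerate. In the Abelian case, invariant connections that carry a fusion product are known to come from gerbes [8].

In this paper we show that the answer depends on the directions in which the loops may point, and we find the exact threshold. On one side of it we construct a non-Abelian invariant surface ordering. On the other side we classify all invariant unitary orderings with bounded generators, in any Hilbert space.

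We also find that the fields of [5], [6], whose generators are attached to the loop parameter $s$, are invariant only when they are flat. The Wilson surface of [6] is a family of Wilson lines along the curves of constant $s$. It is independent of the slicing, as shown there, but it depends on these curves. Our construction lets spacetime choose the curves.

The construction is elementary. It is a variant of the looping of an ordinary connection [9], and it extends the reduction to Yang-Mills theory made for straight loops in [5]. Most of the work lies in the converse. Our threshold is the condition known as ampleness in convex integration [10] and as completeness of projections in tomography [11]. Section 5 borrows the idea of the wave front set [12].

Our motivation is the six-dimensional $(2,0)$ theory, to which we return at the end.

## 2 A cone of directions

Let $V=\mathbb R^d$, $d\geq3$, with basis $e_\mu$. Spacetime is $M=V/\mathbb Z\ell$, where $\ell=0$ is allowed. A loop is a smooth map $C:\mathbb R\to V$ with $C(s+2\pi)=C(s)+\ell$. It may intersect itself.

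We fix a connected open cone $\Omega\subset V\setminus\{0\}$ and let $\mathcal L$ be a connected component of the space of loops with $\dot C(s)\in\Omega$ for all $s$. Examples are the immersed loops, the spacelike loops in Minkowski space, and the loops that wind a compact direction monotonically. Tangent vectors to $\mathcal L$ are periodic $V$-valued functions $X,Y,Z$.

A loop gauge field is a one-form $A_C(X)$ on $\mathcal L$. Except in section 7, its values are bounded anti-Hermitian operators on a Hilbert space. We assume that all its iterated directional derivatives exist in norm and are jointly continuous. Its dependence on $C$ may be non-local. We write

$$\nabla_Z=\partial_Z+[A(Z),\,\cdot\,],\qquad F(X,Y)=\partial_XA(Y)-\partial_YA(X)+[A(X),A(Y)],$$

and $\nabla_\sigma=\nabla_{e_\sigma}$ for a rigid translation of the loop.

This setting includes the algebra of [5],

$$[\lambda_a(u),\lambda_b(u')]=C_{ab}{}^c\,\delta(u-u')\lambda_c(u),$$

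for a compact group $K\subset U(N)$ with Lie algebra $\mathfrak k$. The element $\int du\,\Lambda^a(u)\lambda_a(u)$ is the $\mathfrak k$-valued function $\Lambda$, acting by multiplication on $L^2(S^1,\mathbb C^N)$. The corresponding group is the loop group $LK$.

A surface $\Sigma(t,s)$, $0\le t\le1$, is a path in $\mathcal L$. Its Wilson surface is $U(\Sigma)=U_1$, where

$$\partial_tU_t=-A(\partial_t\Sigma)\,U_t,\qquad U_0=1 .$$

We call $A$ *invariant* if $U(\Sigma\circ\eta_r)$ is independent of $r$ for every isotopy $\eta_r$ of the cylinder that fixes the boundary and for which all $\Sigma\circ\eta_r$ are paths in $\mathcal L$.

We will prove three statements.

**(I)** *Suppose that some covector $\theta$ is positive on $\Omega$. For every compact connected semisimple $K$ there is an invariant loop algebra valued gauge field whose holonomies around contractible closed paths fill the identity component of $LK$.*

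**(II)** *Suppose that no covector is positive on $\Omega$, and fix $C_0\in\mathcal L$. Then $A$ is invariant if and only if, for all surfaces that start at $C_0$,*

$$U(\Sigma)=U^{\rm flat}(\Sigma)\,\exp\Big(-\int dt\,ds\;B_{\mu\nu}(\Sigma)\,\partial_t\Sigma^\mu\partial_s\Sigma^\nu\Big).\tag{1}$$

*Here $U^{\rm flat}$ is the Wilson surface of a flat loop gauge field and $B$ is a smooth two-form on $M$. The values of $B$ commute with each other and with the holonomies at $C_0$.*

**(III)** *Replace $\mathcal L$ by the space of all smooth closed loops in $V$, and let the gauge group be any regular Lie group with complete Lie algebra. Then every invariant $A$ is gauge equivalent to $\int ds\,B_{\mu\nu}(C)X^\mu\dot C^\nu$, where $B$ is a smooth two-form with commuting values.*

Regularity means that time-ordered exponentials exist and depend smoothly on the integrand [13]. Finite-dimensional groups, loop groups and $\mathrm{Diff}(S^1)$ are regular.

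## 3 Surface ordering

We first recall the local condition for invariance, which appears in various forms in [7], [14]. For a family of surfaces with fixed boundary loops,

$$U^{-1}\partial_rU=\int_0^1dt\;U_t^{-1}F(\partial_t\Sigma,\partial_r\Sigma)\,U_t.\tag{2}$$

A reparametrization has $\partial_r\Sigma=f\partial_t\Sigma+g\partial_s\Sigma$. Hence $A$ is invariant if

$$F_C(X,fX)=0,\qquad F_C(X,g\dot C)=0\tag{3}$$

for all $C$, $X$ and all functions $f(s),g(s)$. These conditions are also necessary. To see this, take $\Sigma=C+\epsilon(t-\frac12)X$ and concentrate the reparametrization at $t=\frac12$.

We now prove (I). Since $\ell=\int ds\,\dot C$, we have $\theta(\ell)>0$, and we normalize it to $2\pi$. Each loop meets each hyperplane $\theta=u$ in exactly one point $x_u(C)$. Given a $\mathfrak k$-valued one-form $\alpha$ on $M$, we define

$$A_C(X)=\int ds\;(\alpha^a\wedge\theta)(X,\dot C)\;\lambda_a\big(\theta(C(s))\big).\tag{4}$$

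The generators are labelled by a spacetime coordinate instead of by $s$, and no metric is used.

Under a variation $X$ of the loop, the point $x_u(C)$ moves by

$$X_\perp=X-\frac{\theta(X)}{\theta(\dot C)}\,\dot C .$$

Changing variable from $s$ to $u$ in (4) gives $A_C(X)(u)=\alpha(X_\perp)$ at $x_u(C)$. So $U(\Sigma)(u)$ is the Wilson line of $\alpha$ along the curve in which $\Sigma$ meets the hyperplane $\theta=u$. This curve does not depend on the parametrization of $\Sigma$, and so $A$ is invariant.

It remains to find the holonomy. A semisimple Lie algebra is generated by two elements $T_1,T_2$ [15]. Choose the basis so that $e_1,e_2\in\ker\theta$, and take $\alpha$ constant with $\alpha(e_i)=T_i$. Since $[\mathfrak k,\mathfrak k]=\mathfrak k$, the elements $(-T_i,e_i)$ generate $\mathfrak k\oplus\mathbb R^2$, and their one-parameter groups generate $K\times\mathbb R^2$. Every element of $K$ is therefore the Wilson line $W(p)$ of a closed polygon with sides alternately along $e_1$ and $e_2$. Here $p$ denotes the list of signed side lengths.

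By Sard's theorem, $W$ is a submersion at some $p_0$, for some number of sides. Any $k\in LK$ that is $C^1$-close to the constant $W(p_0)$ can then be written $k(u)=W(p(u))$ with $dp/du$ small. Move each point $x_u(C)$ around the polygon $p(u)$. This changes $\dot C$ only slightly, so it is a closed path in $\mathcal L$. It can be contracted by scaling the polygons, and its holonomy is $k$.

The holonomies of contractible paths thus form a connected subgroup of $LK$ that contains an open set. Such a subgroup is the identity component. This proves (I).

A compact direction is not needed if the half-space may vary with position. Let $\theta$ be any one-form and consider loops with $\theta(\dot C)>0$. An example is $\theta=dx^3+x^1dx^2-x^2dx^1$, which admits circles around the $x^3$-axis. The curves on $\Sigma$ along which $\theta$ vanishes run from one boundary to the other. They define a diffeomorphism between the boundaries and a family of Wilson lines, both independent of the parametrization. This element of $LK\rtimes\mathrm{Diff}(S^1)$ is the time-ordered exponential of $A(X)=\alpha(X_\perp)-\theta(X)\theta(\dot C)^{-1}\partial_s$.

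## 4 The loop field strength

From now on $A$ is any invariant gauge field. In this section $\Omega$ is arbitrary.

Polarizing the first condition in (3) gives $F(fX,Y)=F(X,fY)$. Hence

$$F_C(X,Y)=\int ds\;h_{\mu\nu}(C,s)X^\mu Y^\nu,\qquad h_{\mu\nu}=-h_{\nu\mu},\qquad h_{\mu\nu}\dot C^\nu=0,\tag{5}$$

where $h$ is a distribution in $s$ that depends smoothly on $C$. In particular $F(X,Y)=0$ if $X$ and $Y$ have disjoint supports. By (2), deformations with disjoint supports may be performed in either order without changing the Wilson surface.

We now solve the Bianchi identity. For functions $a,\psi$ on the circle put

$$T_1(a,\psi)=\int ds\;\psi\,\nabla_{ae_\sigma}h_{\mu\nu},$$

and define $T_2,T_3$ by cyclic permutation of $(\sigma,\mu,\nu)$. The Bianchi identity for $ae_\sigma,be_\mu,ce_\nu$ reads $T_1(a,bc)+T_2(b,ca)+T_3(c,ab)=0$. In terms of

$$S_i(a,\psi)=T_i(a,\psi)-T_i(1,a\psi),\qquad R(\psi)=-\sum_iT_i(1,\psi),$$

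it becomes

$$S_1(a,bc)+S_2(b,ca)+S_3(c,ab)=R(abc).\tag{6}$$

Setting one of the functions equal to $1$ gives $S_i(a,b)+S_{i+1}(b,a)=R(ab)$, with $i$ taken modulo 3. Applying this twice shows that the $S_i$ all equal a single $S$. Then (6) says that

$$S(ab,c)=S(a,bc)+S(b,ca).$$

So $S$ is a continuous derivation in its first argument, and is determined by its value at $a=e^{is}$. This gives $S(a,\psi)=\int ds\,\dot a\,\psi\,H_{\sigma\mu\nu}$ for a distribution $H$ that depends smoothly on $C$. Being cyclic and antisymmetric in $\mu\nu$, it is totally antisymmetric. The definition of $S$ and the relation $S(a,1)=R(a)$ now read

$$\nabla_Zh_{\mu\nu}=Z^\sigma\nabla_\sigma h_{\mu\nu}+\dot Z^\sigma H_{\sigma\mu\nu},\tag{7}$$

$$\dot H_{\sigma\mu\nu}=\nabla_\sigma h_{\mu\nu}+\nabla_\mu h_{\nu\sigma}+\nabla_\nu h_{\sigma\mu}.\tag{8}$$

Apply $\nabla_Z$ to $h_{\mu\nu}\dot C^\nu=0$. Constant $Z$ gives $\dot C^\nu\nabla_\sigma h_{\mu\nu}=0$, and general $Z$ then gives

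$$h_{\mu\nu}=H_{\mu\nu\rho}\dot C^\rho.\tag{9}$$

Differentiating (9) in $s$ and using (8), we find

$$\dot h_{\mu\nu}=\dot C^\sigma\nabla_\sigma h_{\mu\nu}+\ddot C^\sigma H_{\sigma\mu\nu}.\tag{10}$$

Next we smear over translations. Let $\varphi(y)$ be a smooth compactly supported function on $V$ whose values are bounded linear maps on the space of bounded operators, and put

$$H^\varphi(s)=\int dy\;\varphi(y)H(C+y,s).$$

We claim that $H^\varphi$ is a smooth function of $s$. Under the integral, $\nabla_\sigma$ replaces $\varphi$ by $-\partial_\sigma\varphi+\varphi\,\mathrm{ad}A(e_\sigma)$. By (8) and (9), every $s$-derivative of $H^\varphi$ is therefore a finite sum of smooth functions of $s$ times other $H^{\varphi'}$, with $\varphi'$ supported in $\operatorname{supp}\varphi$. By compactness these all have order at most some fixed $m$. The Fourier coefficients of $H^\varphi$ thus satisfy $|n|^k\|H^\varphi_n\|=O(|n|^m)$ for every $k$, which proves the claim.

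Suppose that $C$ and $\varphi$ depend smoothly on finitely many parameters $p$. The same argument applies to each $p$-derivative, with a larger $m$. So $H^\varphi$ is jointly smooth in $(p,s)$, and each of its derivatives is locally bounded in terms of finitely many derivatives of $\varphi$. We may therefore read (7)–(10) at a sharp value of $s$, as identities between distributions in $y$.

This already settles the case of the fields in [5], [6]. They have the form

$$A_C(X)=\int ds\;A^a_\mu(s,C)X^\mu(s)\lambda_a(s).\tag{11}$$

If (11) is invariant, its value at any fixed label $s_*$ is an invariant $\mathfrak k$-valued field. The field strength of the latter vanishes when both $X$ and $Y$ vanish near $s_*$, so its $h$ is supported at $s_*$. But the smeared $h$ is smooth in $s$, so it is zero. Thus *a field of the form (11) is invariant if and only if it is flat.*

In [5] one also has $A_\mu\dot C^\mu=0$. For $X(s_*)=0$, flatness gives $\partial_XA_\mu(s_*,C)=0$. Differentiating the constraint then gives $A_\mu\dot X^\mu=0$ at $s_*$, and hence $A=0$.

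The argument for invariance in [5] examines the commutator term in $F$ but not the derivative terms. In [6], a change of $s$ is accompanied by a relabelling of the generators at each $t$. This leaves the curves of constant label where they were on the surface, so those curves remain part of the data.

## 5 Turning a loop

In this section and the next we assume that no covector is positive on $\Omega$. Since $\Omega$ is an open connected cone, every covector then vanishes somewhere on $\Omega$, and the convex hull of $\Omega$ is $V$. We will show that $h$ is a smooth function.

Let $v=\dot C(s_0)$, and suppose that the segment from $v$ to $v'$ lies in $\Omega$. Put

$$Z(s)=\chi(s)\big[C(s_0)+(s-s_0)v'-C(s)\big].\tag{12}$$

Here $0\le\chi\le1$ equals $1$ near $s_0$, is supported in $|s-s_0|<\delta$, and obeys $|(s-s_0)\dot\chi|\le\delta$. A logarithmic cutoff has these properties. On the support of $\chi$, the velocity of $C+\tau Z$, $0\le\tau\le1$, lies within $O(\delta)$ of the segment. For small $\delta$ we get a path in $\mathcal L$ that keeps the point $C(s_0)$ fixed. Its final loop $C'$ is straight near $s_0$, with velocity $v'$. We call this a *turn*.

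By (7), the covariant $\tau$-derivative of $h_{\mu\nu}(C+\tau Z+y,s_0)$ is $w^\sigma H_{\sigma\mu\nu}$, where $w=v'-v$. Its contraction with $w^\mu$ vanishes, so $w^\mu h_{\mu\nu}$ is covariantly constant. Using (5) at both ends of the path, we obtain

$$v'^\mu h_{\mu\nu}(C+y,s_0)=-G(y)\,v^\mu h_{\mu\nu}(C'+y,s_0).\tag{13}$$

Here $G(y)$ is adjoint parallel transport back along the turn. It is smooth in $y$, in $v'$, and in any parameters on which $C$ and $s_0$ depend.

We measure singularities by the Fourier transform

$$\hat h(\xi)=\int dy\;e^{i\xi\cdot y}\varphi(y)\,h(C+y,s_0).\tag{14}$$

Suppose first that $C$ is straight near $s_0$ with velocity $v$, and that $\xi\cdot v=0$. For small $r$, equation (10) gives

$$h(C+y+rv,s_0)=G_r(y)\,h(C+y,s_0+r),$$

where $G_r$ is transport along the translation. Shift $y$ by $rv$ in (14), and average over $r$ with a narrow bump function $\beta$ of unit integral. The phase is unchanged, so

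$$\hat h(\xi)=\int dy\;e^{i\xi\cdot y}\int dr\;\beta(r)\,\varphi(y+rv)\,G_r(y)\,h(C+y,s_0+r).\tag{15}$$

The inner integral pairs a distribution in $r$ with a smooth operator-valued test function, and is defined by expanding the latter in a Fourier series. It is smooth and compactly supported in $y$. Hence (15) decreases faster than any power of $|\xi|$, uniformly on compact sets of parameters.

Now fix $\xi_0\neq0$. We call $v\in\Omega$ *good* if the following holds for every smooth finite-dimensional family $(C_p,s_p)$ with $\dot C_0(s_0)=v$. There are a neighbourhood of $p=0$ and a conic neighbourhood of $\xi_0$ on which (14) decreases rapidly, uniformly in $p$, for every smooth family of test functions $\varphi_p$. We show in two steps that every $v$ is good.

First, take an open ball in $\Omega$ that meets $\ker\xi_0$, and a vector $v$ in it with $\xi_0\cdot v\neq0$. Choose independent vectors $v_1,\dots,v_{d-1}$ in the intersection of the ball with $\ker\xi_0$. For directions $\xi$ near $\xi_0$, project them to $\ker\xi$. Together with $\dot C_p(s_p)$ they form a basis of $V$. The contraction of $h$ with $\dot C_p(s_p)$ vanishes. By (13), its contraction with $v_i$ is expressed through a loop to which (15) applies, the factor $G$ being absorbed in $\varphi$. So $v$ is good, and the set of good vectors has non-empty interior.

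Second, take any open ball in $\Omega$ that meets this interior. The intersection contains a basis $v_1,\dots,v_d$ of good vectors. For any $v$ in the ball, (13) expresses each $v_i^\mu h_{\mu\nu}$ through a family of loops with velocity $v_i$. So the whole ball is good. The interior of the good set is therefore both open and closed in $\Omega$, and it equals $\Omega$.

Since $\xi_0$ was arbitrary, (14) decreases rapidly in all directions, locally uniformly in $p$. By section 4 its $p$-derivatives grow at most polynomially in $\xi$. The interpolation inequality $\|\partial_p\hat h\|_{C^0}^2\le{\rm const}\,\|\hat h\|_{C^0}\|\hat h\|_{C^2}$ then shows, by induction, that they too decrease rapidly. We conclude that $h(C,s)$ is jointly smooth in $s$ and in the parameters of any finite-dimensional family of loops. By (8), and since $\int ds\,H$ is smooth in $C$, the same holds for $H$.

## 6 Reduction to a two-form

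We first show that $H(C,s)$ depends covariantly only on the point $C(s)$. Regard $x=C(s)$ and $v=\dot C(s)$ as functions on $\mathcal L\times\mathbb R$. Equations (7) and (10) combine into

$$\nabla h_{\mu\nu}=dx^\sigma\,\nabla_\sigma h_{\mu\nu}+dv^\sigma H_{\sigma\mu\nu}.\tag{16}$$

Let $\Psi(C,s)$ be any smooth operator-valued function with $\nabla_Z\Psi(s)=0$ whenever $Z$ vanishes near $s$. Then

$$[F(X,Y),\Psi(s)]=[\nabla_X,\nabla_Y]\Psi(s)=0$$

whenever $X$ and $Y$ vanish near $s$. Because $h$ in (5) is continuous, this extends to all $X,Y$ by removing a cutoff. Hence $\nabla\wedge\nabla\Psi=0$.

Apply this to $\Psi=h$. Cartan's lemma and (16) show that $\nabla H_{\sigma\mu\nu}$ is a combination of the $dx^\rho$ and of $dv^\rho Q_{\rho\sigma\mu\nu}$, with $Q$ symmetric in $\rho\sigma$. As $Q$ is also antisymmetric in $\sigma\mu$, it vanishes. Thus

$$\nabla H=dx^\rho\,\nabla_\rho H.\tag{17}$$

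Applying the same argument to $\Psi=H$ shows that $\nabla(\nabla_\rho H)$ is also a combination of the $dx^\sigma$. So $H$ and $\nabla_\rho H$ are covariantly constant along any deformation that keeps the point $C(s)$ fixed.

Next we compare two strands at a self-intersection. We claim that

$$C(s_1)=C(s_2),\quad 0<s_2-s_1<2\pi\qquad\Longrightarrow\qquad H(C,s_1)=H(C,s_2).\tag{18}$$

Parallel transport is unitary, so $\|H(s_2)-H(s_1)\|$ is unchanged by deformations that keep both points fixed. Using (12) with $v'=v$, we make $C$ straight near $s_1$ and $s_2$. We then scale the arc $[s_1,s_2]$ by a factor $\epsilon$ about the intersection point, and reparametrize the complementary arc with slope $\epsilon$ near its ends. This gives a path $C_\epsilon$ in $\mathcal L$, $0<\epsilon\le1$.

For each $s\in[s_1,s_2]$, the loop $C_\epsilon$ is joined to the translate $C_1+C_\epsilon(s)-C_1(s)$ by a path that keeps its point at $s$ fixed. These translates lie in a compact set, so $\|\nabla_\rho H(C_\epsilon,s)\|$ is bounded uniformly in $\epsilon$. By (17), $\dot H=\dot C_\epsilon^\rho\nabla_\rho H$, and so $\|H(s_2)-H(s_1)\|=O(\epsilon)$. Since this norm is independent of $\epsilon$, (18) follows. This is the only step that uses unitarity.

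We now extend $H$ off the loop. A *finger* from $C$ to a point $x\in V$ is a path in $\mathcal L$ that starts at $C$, changes it only on an arc of parameter length less than $1$, and brings a chosen point $s$ of that arc to $x$.

Fingers exist on every arc and for every $x$. Indeed, finitely many vectors of $\Omega$ positively span $V$. By repeated turns, each supported inside the straight piece made by the previous one, we arrange that all of them occur as velocities on each of two subarcs $I_-<s<I_+$. The integrals $\int ds\,\rho\,\dot C$, with $\rho\ge0$ smooth and supported in one subarc, then form a dense convex cone in $V$, which must be all of $V$. Choose $\rho$ to give $x-C(s)$ on $I_-$ and the opposite vector on $I_+$. Multiplying the velocity by $1+t\rho$, $0\le t\le1$, completes the finger.

Let $\Phi_C(x)$ be the value of $H$ at the tip of a finger, transported back to $C$. To see that it does not depend on the finger, take two fingers on disjoint arcs within one period and grow them both. The gauge field is flat on this two-parameter family. At its far corner the two values of $H$ agree, by (18). Each is covariantly constant while the other finger is retracted, so both give the same $\Phi_C(x)$. Any two fingers are linked by a chain of such pairs.

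The function $\Phi_C(x)$ is smooth, because nearby $C$ and $x$ can use the same finger followed by a small correction of the tip. Shifting the tip parameter by $2\pi$ shows that it is periodic under $x\to x+\ell$. The trivial finger gives

$$H(C,s)=\Phi_C(C(s)).\tag{19}$$

If $Z$ is supported on a short arc, we may place the finger elsewhere. The two deformations then commute and $Z$ leaves the tip fixed, so $\nabla_Z\Phi_C(x)=0$. By a partition of unity this holds for every $Z$. Thus $\Phi(x)$ is covariantly constant on all of $\mathcal L$, for each $x$.

It follows that $\Phi(x')$ commutes with all holonomies and with $F$. By (9) and (19) it commutes with $\Phi_{\mu\nu\rho}(x)v^\rho$. Here $x\in V$ and $v\in\Omega$ are arbitrary, as we can translate and turn the loop. So all values of $\Phi$ commute. In the same way (8) gives $v^\rho(d\Phi)_{\rho\sigma\mu\nu}=0$ for all $v\in\Omega$, so $\Phi$ is closed.

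Since $M$ retracts to a point or a circle, the homotopy formula gives a two-form $B_C$ with $dB_C=\Phi_C$. Its values are integrals of those of $\Phi_C$, so they commute and are covariantly constant in $C$. Put

$$\mathcal B_C(X)=\int ds\;(B_C)_{\mu\nu}(C(s))\,X^\mu\dot C^\nu .$$

An integration by parts gives

$$\nabla_X\mathcal B(Y)-\nabla_Y\mathcal B(X)=\int ds\;\Phi_{\mu\nu\rho}X^\mu Y^\nu\dot C^\rho=F(X,Y).$$

As the values of $\mathcal B$ commute, $A-\mathcal B$ is flat. Let $U^{\rm flat}$ be its Wilson surface. Along a surface that starts at $C_0$, the form $B_C$ is the conjugate of $B=B_{C_0}$ by $U_t$, and so (1) solves the transport equation.

Conversely, both factors in (1) are reparametrization invariant. This proves (II).

## 7 Arbitrary gauge groups

We now prove (III). The idea of the first half is the Eckmann-Hilton argument, used for finite-dimensional groups in [7]. Equations (2), (3) and (5)–(9) used no norm and remain valid.

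Join the zero loop to $C$ by adding the components $C^1e_1,\dots,C^de_d$ one after another, and choose the gauge in which $A$ vanishes along these paths. In this gauge $A$ is an integral of values of $F$. We will show that all these values commute, even at different loops. By (5) and a partition of unity, it is enough to treat $F_C(X,Y)$ with $X,Y$ supported on a common short arc.

Choose cutoffs $\chi_1,\dots,\chi_d$ supported on a slightly larger arc. Each is to equal $1$ near the support of the next, and $\chi_d=1$ near the supports of $X$ and $Y$. By (5), $F(ae_j,be_j)=0$ for fixed $j$. The $j$-th step can therefore be split into an inner step $\chi_jC^je_j$ followed by an outer step $(1-\chi_j)C^je_j$. Each outer step commutes with all later inner steps, since their supports are disjoint. We may thus do all the inner steps first. By (7), $F(X,Y)$ is covariantly constant along the outer steps. So $F_C(X,Y)$ equals a field strength transported to the zero loop along a path supported on the larger arc.

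Take two such values with disjoint arcs, and perform both deformations. The gauge field is flat on this family, and each value is covariantly constant under the other deformation. At the far corner,

$$[F(X,Y),F(X',Y')]=[\nabla_X,\nabla_Y]F(X',Y')=0 .$$

So the two values commute.

If the arcs overlap, we shift the parameter $s$ in one of them. The shift fixes the zero loop and maps our chosen paths to one another. Since $F(\,\cdot\,,\dot C)=0$, the gauge field vanishes along its orbits. The Bianchi identity then shows that $F_C(X,Y)$ is unchanged when $C$, $X$ and $Y$ are shifted together. We can therefore separate the arcs. Hence $A$ takes values in a closed Abelian subalgebra $\mathfrak a$.

For each continuous linear functional $\kappa$ on $\mathfrak a$, the field $i\kappa(A)$ is an invariant $U(1)$ gauge field. For $d\ge3$ the immersed loops are connected and dense, by general position. So (II) and continuity give $\kappa(H(C,s))=\Phi^\kappa(C(s))$ on all loops, with $\Phi^\kappa$ a closed three-form.

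Define $\Phi(x)\in\mathfrak a$ as the mean over $s$ of $H$ at the constant loop $x$. It is smooth, and $\kappa(\Phi)=\Phi^\kappa$. Since the functionals separate points, $\Phi$ is closed and $H(C,s)=\Phi(C(s))$. Write $\Phi=dB$. Then $A-\int ds\,B_{\mu\nu}X^\mu\dot C^\nu$ is a closed $\mathfrak a$-valued one-form on a vector space, so it is removed by a gauge transformation. This proves (III).

## 8 Six dimensions

The spacelike vectors of six-dimensional Minkowski space form a connected cone that contains $-v$ along with $v$. Statement (II) therefore applies. A smooth unitary loop gauge field with bounded generators that transports all spacelike closed strings invariantly is an Abelian two-form, up to a flat factor. Neither loop algebra generators nor non-local dependence on the loop can change this.

Statement (I) applies if $x^5$ is compact and the strings wind it monotonically. With $\theta=dx^5$ and $\alpha$ independent of $x^5$, the Wilson surface of (4) reduces for straight strings to the Wilson line of five-dimensional Yang-Mills theory. The three-form of (4) is $F_\alpha^a\wedge\theta\,\lambda_a(\theta(x))$, where $F_\alpha$ is the Yang-Mills field strength of $\alpha$. It is a distribution that is singular in the direction $\theta$. The argument of section 5 does not remove this singularity, because no allowed tangent lies in $\ker\theta$.

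We have treated smooth classical fields and, in (I) and (II), constant cones in flat spacetime. Unbounded generators are covered by the classification only when all smooth loops are allowed. We have not classified the invariant fields in the half-space case, and our results do not constrain surface operators that carry their own quantum degrees of freedom.
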